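\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\vcd}{vcd}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{Vanishing simplicial volume of $4$-dimensional open books: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kastenholz's theorem that a closed $4$-manifold with an
open book decomposition has simplicial volume zero. Doubling the page removes
the binding, Kurosh's theorem and the Wang sequence remove connected sums, and
one diagram in bounded cohomology handles all geometric pieces. The theorem of
Bucher and Neofytidis on mapping tori is not assumed, but proved along the way.
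\end{abstract}

\maketitle

\section{Introduction}

An open book presents a manifold as a family of hypersurfaces rotating about
their common boundary. It is specified by a compact manifold $P$, the
\textbf{page}, and a diffeomorphism $\Phi$ of $P$, the \textbf{monodromy}, which
fixes every point of the possibly empty \textbf{binding} $B=\partial P$. Writing
$T_\Phi$ for the mapping torus, we call a homeomorphism of a closed manifold with
\[
  o(P,\Phi)=T_\Phi\cup_{S^1\times B}D^2\times B
\]
an open book decomposition of that manifold.

Closed oriented $3$-manifolds always have such decompositions. From dimension
$5$ on, Quinn \cite{Quinn} showed that the only obstruction is the asymmetric
signature. Kastenholz found that this criterion fails in dimension $4$.

\begin{theorem}[\cite{Kas}]\label{thm:nonexistence}
Let $X$ be a product of two closed oriented surfaces of genus at least $2$. The
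asymmetric signature of $X$ is zero, but neither $X$ nor any connected sum of $X$
with a closed $4$-manifold has an open book decomposition.
\end{theorem}

He deduced this from the following result, which is the subject of this note.

\begin{theorem}[\cite{Kas}]\label{thm:main}
If a closed $4$-manifold $M$ has an open book decomposition, then its simplicial
volume $\|M\|$ is zero.
\end{theorem}

To recall the deduction, $X$ is a double, so its asymmetric signature vanishes
\cite[Proposition~30.6]{Ranicki}. On the other hand $\|X\|>0$ \cite{Gromov}, and
$X\#Y$, or its orientation cover if $Y$ is non-orientable, maps to $X$ with degree
one. Thus $\|X\#Y\|>0$. Manin, Tshishiku and Weinberger \cite{MTW} have since
used twisted signatures to rule out open book decompositions of products of
surfaces and of many other locally symmetric spaces.

Bucher and Neofytidis \cite{BN} proved Theorem~\ref{thm:main} for empty binding.
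The proof in \cite{Kas} carries their argument over to pages with boundary, using
compression bodies, characteristic annuli, relative mapping class groups and an
explicit gluing of cycles. For reducible manifolds, both proofs factor the
monodromy into slides and other generators and follow these through auxiliary
complexes. The proof by Bargagnati, Casali, Milizia and Moraschini \cite{BCMM}
that mapping tori of $3$-manifolds have zero minimal volume entropy also follows
the plan of \cite{BN} in the reducible case.

Our proof needs none of these tools. It has three steps.
\begin{enumerate}
\item An open book receives a map of degree one from a mapping torus of its
doubled page. Gluing two pages to get a bundle over the circle is a known device:
it appears, as a statement about bordism, in the proof of
\cite[Lemma~2.4]{MTW}.
\item One could now quote \cite{BN}, but much of the difficulty lies there, so we
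give a shorter proof of that result too. The Wang sequence, which also occurs in
\cite{BN}, together with Kurosh's theorem splits the fourth homology of the
fundamental group into contributions of the aspherical summands. This replaces
the whole analysis of slides.
\item For an irreducible fiber we cut along the JSJ tori and use Mostow rigidity
and Seifert fibrations, as \cite{BN} and \cite{Kas} do. Here only the fundamental
groups of the pieces matter, and a single lemma covers all of them. Passing to
bounded cohomology relative to an amenable hypersurface is a standard method that
goes back to Gromov, see \cite{Gromov,Frigerio}.
\end{enumerate}
Like \cite{BN}, and unlike \cite{Kas}, we invoke the Geometrization Theorem.
Perelman's part of it is needed only for non-Haken prime summands of the doubled
page.

\section{Open books and mapping tori in dimension $4$}

Homology and bounded cohomology $H_b^*$ have real coefficients, and all spaces
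are countable CW complexes. The simplicial volume of a non-orientable manifold is
half that of its orientation cover. We use the following basic facts, see
\cite[Sections~1.1 and~3.1]{Gromov} or \cite{Frigerio}.
\begin{itemize}
\item[(B1)] \emph{Duality.} A closed connected oriented $4$-manifold $E$ has
$\|E\|=0$ if and only if every class in $H_b^4(E)$ evaluates to zero on $[E]$.
\item[(B2)] \emph{Mapping theorem.} A map of connected spaces that is surjective
on $\pi_1$ with amenable kernel induces an isomorphism on $H_b^*$.
\item[(B3)] If $L\subset K$ has finitely many components, each with amenable
fundamental group, then $H_b^4(K,L)\to H_b^4(K)$ is an isomorphism. Indeed
$H_b^3(L)=H_b^4(L)=0$ by (B2).
\end{itemize}
Vanishing of the simplicial volume passes from the source to the target of a map
of non-zero degree. Since $T_{f^k}$ covers $T_f$, we may therefore always replace
the monodromy of a mapping torus by a positive power.

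\step{Doubling the page}
Let $M=o(P,\Phi)$ be connected. The orientation cover of $M$ is an open book
whose page is the preimage of $P$, so we assume that $M$ is oriented.

\begin{lemma}\label{lem:double}
There are a closed connected oriented manifold $N$, an orientation-preserving
diffeomorphism $f$ of $N$ and a map $T_f\to M$ of degree one.
\end{lemma}

\begin{proof}
If $B$ is empty, then $M$ is itself such a mapping torus, with $N$ a component of
$P$ and $f$ the first return map. Otherwise $P$ is connected, because a component
that meets $B$ is $\Phi$-invariant and yields a component of $M$. After an isotopy
relative to $B$, the map $\Phi$ is the identity on a collar of $B$. Attaching
$D^2\times B$ to $T_\Phi$ then gives the same manifold as collapsing each circle
$S^1\times\{b\}$ to a point, that is,
\[
  M\cong P\times[0,1]\big/\!\sim,\qquad
  (x,1)\sim(\Phi(x),0),\quad (b,s)\sim(b,0)\ \text{ for } b\in B.
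\]
Let $N=P\cup_BP'$ be the double of $P$, and let $f$ be $\Phi$ on $P$ and the
identity on $P'$. For $x\in P$ with mirror image $x'\in P'$, put
\[
  h[x,s]=[x,s],\qquad h[x',s]=[x,0].
\]
The two formulas agree for $x\in B$ and respect the gluing by $f$, so they define
a map $h\colon T_f\to M$. Over the open set $(P\setminus B)\times(0,1)$ it is a
homeomorphism. Hence it has degree one for a suitable orientation of $N$.
\end{proof}

Theorem~\ref{thm:main} thus follows from the next statement, which is due to
Bucher and Neofytidis \cite{BN} and which we prove in the rest of this section.

\begin{proposition}\label{prop:torus}
If $f$ is an orientation-preserving diffeomorphism of a closed connected oriented
$3$-manifold $N$, then $\|T_f\|=0$.
\end{proposition}

\step{Reducible fibers and their automorphisms}
We first reduce Proposition~\ref{prop:torus} to irreducible $N$. Write
$G=\pi_1N$ and $\Gamma=\pi_1T_f=G\rtimes\langle t\rangle$. The prime decomposition
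and the Sphere Theorem \cite[Chapter~1]{AFW} give
\[
  G=G_1*\dots*G_r*G',
\]
where $G_i=\pi_1N_i$ for a closed oriented irreducible aspherical $3$-manifold
$N_i$, and $G'$ is a free product of finite and infinite cyclic groups. In
particular $H_4(G)=0$ and $H_3(G)=\bigoplus_iH_3(G_i)$.

By Kurosh's theorem, a freely indecomposable subgroup of a free product is
infinite cyclic or conjugate into a factor. Each $G_i$ is one-ended, hence freely
indecomposable, infinite and not cyclic. So the conjugates of $G_1,\dots,G_r$ are
exactly the maximal subgroups of $G$ with these three properties, and $t$ permutes
their $G$-conjugacy classes. Passing to a power of $f$, we may assume that $t$
fixes each class. Then there are elements $t_i\in Gt$ such that $t_i$ normalizes
$G_i$. Put $\Gamma_i=G_i\rtimes\langle t_i\rangle\subset\Gamma$.

As $H_4(G)=0$, the Wang sequence
\[
  H_4(G)\longrightarrow H_4(\Gamma)\longrightarrow H_3(G)
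  \xrightarrow{\,1-t\,}H_3(G)
\]
identifies $H_4(\Gamma)$ with the invariants $H_3(G)^t$. Likewise
$H_4(\Gamma_i)\cong H_3(G_i)^{t_i}$. These identifications are compatible with the
inclusion $\Gamma_i\to\Gamma$, which maps $G_i$ into $G$ and induces the identity
on the quotient $\Z$. Inner automorphisms act trivially on homology, so $t$ acts on
the summand $H_3(G_i)$ as $t_i$ does. Therefore the inclusions induce an isomorphism
\begin{equation}\label{eq:split}
  \bigoplus_i H_4(\Gamma_i)\xrightarrow{\ \cong\ }H_4(\Gamma).
\end{equation}

Every automorphism of the fundamental group of a closed oriented aspherical
$3$-manifold is induced by a diffeomorphism \cite[Theorem~2.1.2]{AFW}. Hence
$B\Gamma_i\simeq T_{f_i}$ for a diffeomorphism $f_i$ of $N_i$, and $H_4(\Gamma_i)$ is
spanned by $[T_{f_i}]$, or is zero if $f_i$ reverses the orientation. Suppose that
Proposition~\ref{prop:torus} holds for the $N_i$. Then by (B1) and
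\eqref{eq:split}, every class in $H_b^4(B\Gamma)$ vanishes on all of $H_4(\Gamma)$,
and in particular on the image of $[T_f]$. By (B2) every class in $H_b^4(T_f)$ is
pulled back from $B\Gamma$. So $\|T_f\|=0$ by (B1).

\step{Irreducible fibers}
The pieces of the mapping torus will be handled by the following lemma. We write
$\vcd$ for virtual cohomological dimension. If $\vcd Q\le d$, then by transfer the
real homology of every subgroup of $Q$ vanishes in degrees above $d$.

\begin{lemma}\label{lem:piece}
Let $W$ be a compact connected oriented $4$-manifold whose boundary components
have amenable fundamental groups. Suppose that $\pi_1W$ surjects with amenable
kernel onto a group $Q$ with $\vcd Q\le3$, and that $\vcd Q\le2$ if
$\partial W\ne\emptyset$. Then every class in $H_b^4(W,\partial W)$ evaluates to zero
on $[W,\partial W]$.
\end{lemma}

\begin{proof}
Realize the surjection by a map $W\to K=BQ$. Its restriction to the $j$-th boundary
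component lifts to the covering $BQ_j\to K$, where $Q_j\subset Q$ is the image of
the fundamental group of that component. Each $Q_j$ is amenable. Put
$L=\bigsqcup_jBQ_j$ and replace $K$ by the mapping cylinder of $L\to K$. After a
homotopy we have a map of pairs $u\colon(W,\partial W)\to(K,L)$, and so a
commutative square
\[
\begin{tikzcd}
  H_b^4(K,L)\ar[r,"u^*"]\ar[d] & H_b^4(W,\partial W)\ar[d]\\
  H_b^4(K)\ar[r] & H_b^4(W).
\end{tikzcd}
\]
The vertical maps are isomorphisms by (B3), and the bottom map is one by (B2).
Thus every class in $H_b^4(W,\partial W)$ has the form $u^*c$, and its value on
$[W,\partial W]$ is $\langle c,u_*[W,\partial W]\rangle$. But the assumption on
$\vcd Q$ gives $H_4(K)=0$ and $H_3(L)=0$, so $H_4(K,L)=0$.
\end{proof}

Now let $N$ be irreducible. By the JSJ and Geometrization Theorems
\cite[Sections~1.6 and~1.7]{AFW}, there is a possibly empty finite union
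$S\subset N$ of disjoint tori, preserved up to ambient isotopy by every
diffeomorphism, that cuts $N$ into pieces which are Seifert fibered or have
hyperbolic interior of finite volume. A hyperbolic piece $V$ has finite
$\operatorname{Out}(\pi_1V)$ by Mostow--Prasad rigidity \cite[Section~5.7]{Thurston}.
After isotoping $f$ and passing to a power, we may thus assume that $f$ preserves
$S$ and each piece, and induces an inner automorphism on the fundamental group of
each hyperbolic piece.

The hypersurface $F=T_{f|_S}$ cuts $T_f$ into the manifolds $W=T_{f|_V}$, one for
each piece $V$. The components of $F$ and of $\partial W$ are torus bundles over the
circle, so their fundamental groups are solvable and hence amenable. We claim that
each $\pi_1W=\pi_1V\rtimes\Z$ has a quotient $Q$ as in Lemma~\ref{lem:piece}.
\begin{itemize}
\item If $V$ is hyperbolic, then $\pi_1W\cong\pi_1V\times\Z$, and we take
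$Q=\pi_1V$. The manifold $V$ is aspherical of dimension $3$, and it is homotopy
equivalent to a $2$-complex if it has boundary.
\item If $\pi_1V$ is amenable, then so is $\pi_1W$, and we take $Q=1$.
\item Otherwise $V$ is Seifert fibered over a hyperbolic $2$-orbifold. A regular
fiber generates a cyclic normal subgroup $C\subset\pi_1V$, and $O=\pi_1V/C$ is a
non-elementary discrete group of isometries of the hyperbolic plane
\cite[Sections~2 and~3]{Scott}. Such a group has no non-trivial amenable normal
subgroup. So $C$ is the largest amenable normal subgroup of $\pi_1V$, hence
characteristic, and we take $Q=\pi_1W/C=O\rtimes\Z$. The group $O$ has a
characteristic subgroup $O'$ of finite index which is a surface group, and is free
if $V$ has boundary. Then $O'\rtimes\Z$ has finite index in $Q$ and has
cohomological dimension at most $3$, respectively at most $2$.
\end{itemize}

Finally let $c\in H_b^4(T_f)$. By (B3) it lifts to a class
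$\bar c\in H_b^4(T_f,F)$. The image of $[T_f]$ in $H_4(T_f,F)$ is the sum of the images
of the classes $[W,\partial W]$ under the natural maps
$\iota_W\colon(W,\partial W)\to(T_f,F)$. Lemma~\ref{lem:piece} gives
\[
  \langle c,[T_f]\rangle
  =\sum_W\langle\iota_W^*\bar c,[W,\partial W]\rangle=0,
\]
so $\|T_f\|=0$ by (B1). This proves Proposition~\ref{prop:torus}, and with it
Theorem~\ref{thm:main}.\qed

\medskip
The assumption that the monodromy fixes the binding was used only to double the
page, and Lemma~\ref{lem:double} holds for pages of any positive dimension. It is
Proposition~\ref{prop:torus} that is special to dimension $4$: one dimension lower,
the mapping torus of a pseudo-Anosov map is hyperbolic and has positive simplicial
volume.

\end{document}
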